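\documentclass[12pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\RR{\mathbb{R}}
\def\cF{\mathcal F}
\def\cD{\mathcal D}
\def\an{\mathrm{an}}
\def\gc{\mathrm{gc}}
\def\gy{\mathrm{gy}}
\let\eps\varepsilon
\let\pa\partial
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\gavg}[1]{\langle #1 \rangle}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem*{example*}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Gyrokinetics at finite Larmor radius in general geometry:\\ existence and optimal error bounds}
\author{Claude}
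\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We justify the gyrokinetic approximation of the Vlasov equation for external fields that vary on the scale of the Larmor radius $\eps$ across the lines of a general guide field. The guide field may be curved and time-dependent, and it may carry a flow of order one. We construct a gauge-independent gyro-center transformation that brings the symplectic part of the Lagrangian exactly to guiding-center form. The gyro-angle survives only in a remainder of the Hamiltonian. The resulting error is $O(\eps^N)$ if the fields have $N$ derivatives along the flow and the field lines, and $O(e^{-c/\eps})$ if they are analytic. Strong error bounds for the distribution function follow, also for ill-prepared data. In the analytic case they remain exponentially small on the drift time scale $1/\eps$. At long wavelengths the results need one derivative less than the known theorem for arbitrary order. Resonant examples show that both rates are optimal.
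\end{abstract}

\bigskip
{\bf AMS subject classification:} 34C29, 35Q83, 70H11, 78A35, 82D10.

\section{Introduction}

In a magnetic field of strength $1/\eps$ a charged particle gyrates with a frequency of order $1/\eps$ on a circle whose radius, the Larmor radius, is of order $\eps$. Gyrokinetic theory removes this gyration from the Vlasov equation
\be \label{Vlasov}
 \frac{d}{dt} f(t,x(t),v(t)) = 0
\ee
by passing to gyro-center (GY) coordinates. Unlike guiding-center theory, it admits fluctuating fields whose wavelength across the magnetic field is comparable to the Larmor radius \cite{FC,BH}. This finite-Larmor-radius (FLR) regime is the one that matters for plasma turbulence.

Possanner \cite{P} made the variational derivation of gyrokinetics rigorous at long wavelengths. For a static guide field of class $C^{N+2}$ and dynamical fields of class $C^{N+1}$, he constructed coordinates in which the Lagrangian is independent of the gyro-angle up to $O(\eps^{N+1})$ \cite[Theorem 1]{P}. He deduced an error bound $O(\eps^N)$ on bounded time intervals, for initial data whose dependence on the gyro-angle is $O(\eps^N)$ \cite[Theorem 2]{P}. That paper leaves open the FLR regime, gauge invariance at all orders, and the convergence of the expansion. We improve both of its theorems and address these three questions:
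\begin{itemize}
\item A gauge-independent GY-transformation exists at every order in the FLR regime, in general geometry, with time-dependent guide fields and flows of order one. For analytic fields the remainder is exponentially small (Theorem~\ref{thm:exist}).
\item The gyrokinetic solution approximates the Vlasov solution uniformly. The data may vary on the Larmor scale and need not be well prepared. For analytic fields the error is exponentially small up to times of order $1/\eps$ (Theorem~\ref{thm:error}).
\item In the setting of \cite{P}, the rate $\eps^N$ holds with one derivative less (Corollary~\ref{cor}).
\item No other choice of near-identity coordinates gives better rates. In particular, an exact GY-transformation does not exist in general (Theorem~\ref{thm:sharp}).
\end{itemize}

Let us place these results among earlier work. The formal theory goes back to Kruskal \cite{Kruskal} and Littlejohn \cite{L79,L83}; see the reviews \cite{BH,CB}. Formal FLR theories are available in general geometry \cite{PC}, with strong flows \cite{Dimits,MS} and in gauge-free form \cite{BB}. A formal guiding-center reduction to all orders without a gyro-gauge is given in \cite{GV}.

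At long wavelengths much is known rigorously. Benettin and Sempio \cite{BS} proved that the magnetic moment is conserved for exponentially long times in a static analytic magnetic field. Neishtadt and Artemyev \cite{NA} put the time-dependent problem in a canonical form to which the exponential estimates of \cite{Neishtadt} apply. Conservation to all orders for smooth fields is treated in \cite{HL,BuH}. Filbet and Rodrigues \cite{FR} proved Wasserstein error bounds of orders one and two for arbitrary data; at these two orders their regularity assumptions are already slightly weaker than those of Corollary~\ref{cor}. Boscain and Gerner \cite{BG} recently justified the first-order expansion for $C^2$ magnetic fields. All of these results rest on Euclidean derivatives of the fields being bounded, which fails in the FLR regime.

Mathematical work on the FLR regime concerns the leading-order limit, for a uniform magnetic field \cite{FS,Bostan,HK} or, in \cite{BF}, a non-uniform one. Those papers include self-consistent fields, which we do not. To our knowledge, Theorems \ref{thm:exist} and \ref{thm:error} are the first results of arbitrary order, or of exponential accuracy, for the FLR regime in general geometry.

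Several of our tools are classical. We straighten the symplectic form before averaging, as Littlejohn did \cite{L79}, and use Moser's path method \cite{Moser} for this. The exponential bound comes from Neishtadt's iteration \cite{Neishtadt}, and rough fields are treated by the usual smoothing argument. Integrating the fields along the Larmor radius to avoid potentials appears in \cite{BB}. What we add is a calculus adapted to the guide field. In it, derivatives on the Larmor scale are free, and each averaging step uses up exactly one derivative along the flow or the field lines. This gives FLR effects and the sharp regularity at the same time, without field-line coordinates.

Section \ref{sec:prelim} introduces the equations and their variational form. The results are stated in section \ref{sec:results}, and the leading term of the GY-Hamiltonian is given in section \ref{sec:express}. Section \ref{sec:proofs} contains the proofs, and section \ref{sec:concl} concludes.

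\section{Preliminaries} \label{sec:prelim}

\subsection{Notation}

All fields and functions may depend on $\eps\in(0,\eps_0]$, where $\eps_0\le1$ is decreased finitely many times. Constants $C$, $c$, $\Lambda$ and all $O(\cdot)$ terms are uniform in $\eps$. We write $\nabla$ for the gradient in position, $\iota_X$ for contraction with a vector field $X$, and $Xf$ for the derivative of $f$ along $X$. A vector is \emph{vertical} if its time component vanishes.

\subsection{Equations of motion and scaling}

We study \eqref{Vlasov} along the solutions of
\be \label{Newton}
 \frac{dx}{dt}=v\,,\qquad \frac{dv}{dt}=\frac{(v-U)\times B_0}{\eps}+v\times B_1+E\,,
\ee
where $B_0,U,B_1,E$ are given functions of $(t,x)\in\RR^4$. Here $B_0$ is the guide field and $U$ is a flow, generated by the strong electric field $-U\times B_0/\eps$. The fields obey the homogeneous Maxwell equations
\be \label{Maxwell}
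 \nabla\cdot B_0=\nabla\cdot B_1=0\,,\qquad \pa_tB_0=\nabla\times(U\times B_0)\,,\qquad \pa_tB_1=-\nabla\times E\,.
\ee
Both orderings of \cite{P} are contained in the case $U=0$, in which $B_0$ is static.

\subsection{Variational formulation}

Choose potentials with $B_i=\nabla\times A_i$, $U\times B_0=\nabla\phi_0+\pa_tA_0$ and $E=-\nabla\phi-\pa_tA_1$. We identify a Lagrangian that is linear in the tangent vector with a one-form. The Lagrangian of \eqref{Newton} is
\be \label{PC}
 \gamma=\Big(v+\frac{A_0}{\eps}+A_1\Big)\cdot dx-\Big(\frac{|v|^2}{2}+\frac{\phi_0}{\eps}+\phi\Big)dt\,,\qquad \omega:=d\gamma\,.
\ee
Two Lagrangians are equivalent if they differ by an exact form. If a two-form $\omega'$ on $\RR^7$ is non-degenerate on vertical vectors, there is a unique vector field $X$ with $\iota_X\omega'=0$ and $dt(X)=1$. We call it the \emph{characteristic field} of $\omega'$. It is determined by $dt(X)=1$ and $\omega'(X,Z)=0$ for all vertical $Z$. The characteristic field of $\omega$ is the vector field of \eqref{Newton}.

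\subsection{Change of coordinates}

The GY-coordinates are $z=(t,r,q)\in\RR\times\RR^3\times\RR^3$. With the fields evaluated at $(t,r)$, put
$$
 \Omega=|B_0|\,,\quad b=\frac{B_0}{\Omega}\,,\quad u=q\cdot b\,,\quad w=q-ub\,,\quad \mu=\frac{|w|^2}{2\Omega}\,,\quad \varrho=\frac{b\times q}{\Omega}\,.
$$
The gyration $R_\alpha$ fixes $(t,r)$ and sends $q$ to $ub+w\cos\alpha+(w\times b)\sin\alpha$. Its generator and the gyro-average are
$$
 \xi=(q\times b)\cdot\nabla_q\,,\qquad \gavg f=\frac1{2\pi}\int_0^{2\pi}f\circ R_\alpha\,d\alpha\,.
$$
An object is \emph{invariant} if every $R_\alpha$ preserves it. We use the invariant one-forms
\be \label{lambda}
 \theta=dr-U\,dt\,,\qquad \lambda=\frac{(w\times b)\cdot dw}{2\Omega}\,,\qquad\text{with}\quad \lambda(\xi)=\mu\,.
\ee
No frame perpendicular to $b$ is needed, and nothing is singular at $w=0$.

\section{Main results} \label{sec:results}

\subsection{Preliminaries}

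Fix a velocity bound $v_*>0$ and let $M=\{(t,r,q):|q|\le v_*+3\}$. We distinguish two kinds of derivatives:
\be \label{YZ}
\begin{gathered}
 Y_0=\pa_t+U\cdot\nabla\,,\qquad Y_1=b\cdot\nabla\,;\\
 Z_0=\eps\pa_t\,,\qquad Z_j=\eps\pa_{r_j}\,,\qquad Z_{3+j}=\pa_{q_j}\qquad(j=1,2,3)\,.
\end{gathered}
\ee
The \emph{coefficients} of a vertical field are its components in the frame $Z_1,\dots,Z_6$.

For a tangent vector $X=(\dot t,\dot r,\dot q)$ write $\dot r-U\dot t=y_\parallel b+y_\perp$ with $b\cdot y_\perp=0$, and set
\be \label{norm}
 |X|=|\dot t|+|y_\parallel|+\eps^{-1}|y_\perp|+|\dot q|\,,\qquad \|X\|=\max_\alpha|DR_\alpha X|\,.
\ee
Under Assumption \ref{ass} below, these norms are uniformly equivalent for bounded $q$, and the second is invariant. The fields \eqref{YZ} have norm $O(1)$, and every $X$ is a linear combination of them with weights $O(\|X\|)$. We write $\dist$ for the path distance defined by $\|\cdot\|$ on a time slice of $M$, and $[f]$ for the Lipschitz constant of $f$ with respect to it. Thus $[f]$ is comparable to $\sup(|b\cdot\nabla f|+\eps|\nabla f|+|\nabla_qf|)$.

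\begin{definition} ({\bf Function classes}.) \label{def:S}
\begin{enumerate}[(i)]
\item Let $m\ge0$ be an integer. A function $f$ belongs to $S^m$ if it is smooth on $\{|q|<v'\}$, for some $v'>v_*+3$ independent of $\eps$, and satisfies the following there. For every product (or \emph{word}) $W$ of the operators \eqref{YZ} with at most $m$ factors from $\{Y_0,Y_1\}$, the function $Wf$ is bounded uniformly in $\eps$.
\item Suppose that $B_0$ and $U$ are holomorphic and bounded in a strip $|\mathrm{Im}(t,x)|<\sigma_0$, with $\sigma_0$ independent of $\eps$. In a narrower strip $\Omega=(B_0\cdot B_0)^{1/2}$, $b$, $R_\alpha$ ($\alpha$ real) and \eqref{norm} extend to complex points, the dot product being bilinear. For small $\sigma$ let $\cD_\sigma\subset\mathbb C^7$ be the set of points joined to $M$ by a path of $\|\cdot\|$-length less than $\sigma$. A real function belongs to $S^\an$ if it extends holomorphically and with a uniform bound to $\cD_\sigma$, for some $\sigma>0$ independent of $\eps$.
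\end{enumerate}
\end{definition}

\begin{assumption} \label{ass}
The fields are smooth, satisfy \eqref{Maxwell}, and $|B_0|\ge c>0$. One of the following holds.
\begin{itemize}
\item ($N\ge1$ an integer.) The fields $B_0$ and $U$, their first derivatives in $(t,x)$, and the fields $B_1$ and $E$ belong to $S^N$. We put $\delta=\eps^N$.
\item ($N=\an$.) The fields $B_0$ and $U$ are as in Definition \ref{def:S}(ii), and $B_1,E\in S^\an$. We put $\delta=e^{-c/\eps}$, with $c$ from Theorem \ref{thm:exist}, and read every $S^m$ as $S^\an$.
\end{itemize}
\end{assumption}

\begin{example*}
Let $B_0$ and $U$ be smooth with bounded derivatives. Take
$$
 (\phi,A_1)=\eps\,a(t,x)\cos\big(\Theta(t,x)/\eps\big)\,,\qquad Y_0\Theta=Y_1\Theta=0\ \text{ on the support of }a\,,
$$
where $a$, its derivatives and the derivatives of $\Theta$ are bounded. Such phases exist locally in any geometry, because $[Y_0,Y_1]$ is parallel to $Y_1$; see \eqref{frozen}. The fields $E$ and $B_1$ are of order one and have perpendicular wavelength $\eps$, which is the FLR ordering. They lie in $S^N$ for all $N$. They lie in $S^\an$ if $B_0,U,a$ and $d\Theta$ are bounded and holomorphic in a strip, since then $|\mathrm{Im}\,\Theta|\le C\eps$ on $\cD_\sigma$. Sums of such waves and of long-wavelength fields are also allowed.
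\end{example*}

\begin{definition} ({\bf Guiding-center Lagrangian}.)
With all fields evaluated at $(t,r)$,
\be \label{gc}
 \gamma_\gc=\Big(\frac{A_0}{\eps}+A_1+U+ub\Big)\cdot dr+\eps\lambda-\Big(\frac{\phi_0}{\eps}+\phi+\frac{|U+ub|^2}{2}+\mu\Omega\Big)dt\,.
\ee
For a function $h$ we put $\omega[h]=d(\gamma_\gc-\eps h\,dt)$ and denote the characteristic field of $\omega[h]$ by $X[h]$. It exists by Lemma \ref{lem:structure} below.
\end{definition}

\subsection{Existence of a GY-transformation}

\begin{theorem} ({\bf Existence of $\tau$}.) \label{thm:exist}
Under Assumption \ref{ass} there are $\eps_0,c>0$ such that for $\eps\le\eps_0$ the following holds. There is a diffeomorphism $\tau:(t,r,q)\mapsto(t,x,v)$ from a neighborhood of $M$ onto its image, of the form
\be \label{tau}
 x=r+\eps\varrho+\eps^2a\,,\qquad v-U(t,x)=q+\eps a'\,,\qquad a,a'\in S^N\,,
\ee
and there are functions $h\in S^N$, $g\in\delta\,S^0$ and $\Sigma$ such that $\xi h=0$ and
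\be \label{normalform}
 \tau^*\gamma=\gamma_\gc-\eps\,(h+g)\,dt+d\Sigma\,.
\ee
The set $\tau(M)$ contains $\{|v-U|\le v_*+2\}$. The map $\tau$ and the functions $h,g$ depend on the fields only, not on the choice of potentials.
\end{theorem}

The proof is given in sections \ref{sec:calc}--\ref{sec:proof1}. The truncated Lagrangian $\gamma_\gy=\gamma_\gc-\eps h\,dt$ is invariant and $\gamma_\gy(\xi)=\eps\mu$. Hence $\iota_\xi\omega[h]=-\eps\,d\mu$ by Cartan's formula, and
\be \label{Noether}
 [\xi,X[h]]=0\,,\qquad X[h]\,\mu=0\,.
\ee
So $X[h]$ defines a closed system for $(r,u)$, with $\mu$ as a parameter.

\begin{remark}
Let $U=0$ and let $(e_1,e_2,b)$ be an orthonormal frame as regular as $b$, with gyro-angle $\alpha$. Then $\lambda=\mu\,(d\alpha+e_1\cdot de_2)$. The term $\eps\mu\,e_1\cdot de_2$ may be moved into the form $\eta$ of Lemma \ref{lem:prelim}, and the proof then yields exactly the symplectic form of \cite{P}. Unlike the map in \cite{P}, our $\tau$ is not a polynomial in $\eps$.

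Formula \eqref{homotopy} below holds for any displacement in place of $\eps\varrho$. Applied to a polynomial in $\eps$, it expresses each Taylor coefficient of the potential terms through the fields, up to an exact form. This is the representation conjectured in \cite[Section 5.1.2]{P}.
\end{remark}

\subsection{An error estimate for gyrokinetics}

To obtain a flow that preserves $M$, we modify $X[h]$ at large velocities. Let $\zeta(|q|)$ be a smooth cut-off, equal to $1$ for $|q|\le v_*+1$ and to $0$ for $|q|\ge v_*+2$. The field
$$
 Y^\sharp=Y_0+\big((b\times Y_0b)\times q\big)\cdot\nabla_q
$$
transports $q$ by a rigid rotation that carries $b$ along. It is therefore invariant and preserves $|q|$.

\begin{definition} ({\bf Gyrokinetic equation}.)
The gyrokinetic equation is $X_\gy F=0$ on $M$, where
\be \label{Xgy}
 X_\gy=\zeta\,X[h]+(1-\zeta)\Big(\frac\Omega\eps\,\xi+Y^\sharp\Big)\,.
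\ee
\end{definition}

Since $X_\gy$ is invariant, $\gavg F$ solves the same equation and depends only on $(t,r,u,\mu)$.

We allow an additional force $k(t,x,v)$ in \eqref{Newton}. It is only required to be locally Lipschitz and to satisfy $|k|\le C\delta$ for $|v-U|\le v_*+4$.

\begin{theorem} ({\bf Error bounds}.) \label{thm:error}
Under Assumption \ref{ass} there are constants $C,\Lambda>0$, independent of $\eps\le\eps_0$ and of $T>0$, with the following properties. Put $e(t)=C\delta\,(e^{\Lambda t}-1)$.
\begin{enumerate}[(a)]
\item Let $(x(t),v(t))$ be a characteristic with $|v-U|\le v_*$ on $[0,T]$, and let $z(t)=\tau^{-1}(t,x(t),v(t))$. Then on $[0,T]$
\be \label{est:mu}
 \Big|\frac d{dt}\mu(z(t))\Big|\le C\delta\,.
\ee
\item Let $\bar z(t)$ be the trajectory of $X_\gy$ with $\bar z(0)=z(0)$. There is an angle $\alpha(t)$ such that on $[0,T]$
\be \label{est:traj}
 \dist\big(z(t),R_{\alpha(t)}\bar z(t)\big)+\eps|\alpha(t)|\le e(t)\,.
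\ee
\item Let $f$ solve \eqref{Vlasov} with bounded continuous datum $f_0$. Suppose that the characteristics starting in the support of $f_0$ satisfy $|v-U|\le v_*$ on $[0,T]$. Let $F$ solve the gyrokinetic equation with datum $F_0=f_0\circ\tau$. Then on $[0,T]$
\begin{align}
 \|(f\circ\tau-F)(t)\|_\infty&\le e(t)\,\big([F_0]+\eps^{-1}\|\xi F_0\|_\infty\big)\,,\label{est:full}\\
 \|(f\circ\tau-\gavg F)(t)\|_\infty&\le e(t)\,[\gavg{F_0}]+\|F_0-\gavg{F_0}\|_\infty\,.\label{est:avg}
\end{align}
\end{enumerate}
\end{theorem}

The proof is given in section \ref{sec:proof2}. By \eqref{est:traj}, the cut-off does not affect $\bar z(t)$ as long as $e(t)\le1/2$. If $U=0$ and $k=0$, the velocity hypothesis holds with $v_*=|v(0)|+T\|E\|_\infty$. If moreover $E$ derives from a bounded static potential, it holds for all times with a fixed $v_*$.

\begin{remark} \label{rem:data}
Estimate \eqref{est:avg} has the form of \cite[Theorem 2]{P}, while \eqref{est:full} requires no preparation of the data. By Lemma \ref{lem:calc}(b), $[F_0]$ is controlled by the same seminorm of $f_0$, and $\|\xi F_0\|_\infty\le C[F_0]$. So for any Lipschitz datum, even one with structure on the Larmor scale, the whole distribution is approximated to $O(\delta/\eps)$, including its dependence on the gyro-angle. The error is $O(\delta)$ as soon as $\xi F_0=O(\eps)$. Moreover, by \eqref{est:traj} the distribution of the slow variables is accurate to $O(\delta)$ in the Wasserstein distance for arbitrary data.

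In the analytic case $e(t)\le Ce^{-c/(2\eps)}$ for $t\le c/(2\Lambda\eps)$, and $\mu$ varies by at most $Ce^{-c/(2\eps)}$ for $t\le e^{c/(2\eps)}$.
\end{remark}

We now specialize to the setting of \cite{P}. Let a superscript $\eps$ denote convolution at scale $\eps$ with a fixed kernel in $C_c^\infty(\RR^4)$ of integral one, whose moments of orders $1,\dots,N+1$ vanish.

\begin{corollary} ({\bf Long wavelengths}.) \label{cor}
Let $N\ge1$ and $U=0$. Suppose that $B_0\in W^{N+1,\infty}(\RR^3)$, $|B_0|\ge c$, $B_1,E\in W^{N,\infty}(\RR^4)$, and that \eqref{Maxwell} holds. Then $B_0^\eps,B_1^\eps,E^\eps$ satisfy Assumption \ref{ass}. With $\tau$ and $\gamma_\gy$ built from these smoothed fields, Theorem \ref{thm:error} holds with $\delta=\eps^N$ for the Vlasov equation of the original fields.

If the derivatives of order $N+2$ of $A_0$ and of order $N+1$ of $A_1,\phi$ are bounded, then the original Lagrangian satisfies $\tau^*\gamma=\gamma_\gy+d\Sigma+O(\eps^{N+1})$.
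\end{corollary}

Under the regularity that \cite{P} assumes for order $N$, the corollary applies with $N+1$. It then gives the error $O(\eps^N)$ for all Lipschitz data, and $O(\eps^{N+1})$ if $\xi F_0=O(\eps)$.

The construction at $(t,r,q)$ uses the fields only within distance $O(\eps)$ of $(t,r)$. The corollary therefore also applies to fields given on a bounded spatial domain, as in \cite{P}, while the characteristics stay in a fixed compact subset. One includes a spatial cut-off in $\zeta$.

\subsection{Optimality}

Any GY-transformation close to the identity produces a function $I=\mu\circ\tau^{-1}$ that is close to the usual magnetic moment and is conserved by the reduced model. The next theorem bounds from below the variation of \emph{every} such function.

\begin{theorem} ({\bf Lower bounds}.) \label{thm:sharp}
Let $U=B_1=0$, $k=0$ and $\mu_0=(v_1^2+v_2^2)/2$.
\begin{enumerate}[(a)]
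\item Let $B_0=e_3$. There is a fixed periodic field $E(t)$, bounded and holomorphic in a strip, with the following property whenever $1/\eps$ is an integer. Every function $I(t,x,v)$ with $|I-\mu_0|\le1/8$ on $\{|v|\le2\}$ changes by at least $e^{-1/\eps}/8$ during a time $2\pi$, along some characteristic in $\{|v|\le2\}$.

Given $N\ge1$ and a positive function $\vartheta(\eps)\to0$, there is a fixed periodic $E\in C^N$ for which the same holds along a sequence $\eps\to0$, with the lower bound $\vartheta(\eps)\,\eps^N$.
\item Let $E=0$ and $B_0=e_3+a\,(\cos(x_3/\eps),-\sin(x_3/\eps),0)$ with $a>0$. Let $I$ be a bounded $C^1$ function on $\{|v|\le2\}$ with $|\nabla_v(I-\mu_0)|\le1/4$. Then its derivative along the characteristics satisfies $\sup|dI/dt|\ge a/(2\eps)$.
\end{enumerate}
\end{theorem}

The proof is given in section \ref{sec:proof3}. In (b), the choice $a=\eps^{N+1}$ gives static fields bounded in $W^{N+1,\infty}$, and $a=e^{-1/\eps}$ gives static fields bounded in a strip. Thus the rate $\delta$ in \eqref{est:mu} and \eqref{est:traj} is optimal, up to the value of $c$, and no derivative can be dropped in Corollary~\ref{cor}.

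Part (a) also shows that, even for fixed analytic fields, the expansion need not converge to an exact transformation that is near the identity uniformly in time. This concerns the question raised in \cite[Remark 2]{P}. The mechanism is the classical cyclotron resonance. A related obstruction, by parametric resonance, is described in \cite{UB}.

\section{Expression for the Hamiltonian} \label{sec:express}

The leading term of $h$ identifies our model with the one used in physics.

\begin{prop} \label{prop:h}
In addition to Assumption \ref{ass}, let $U=0$ and let the second derivatives of $B_0$ be bounded. Then
\be \label{h1}
 h=\frac12\,u\mu\;b\cdot(\nabla\times b)-\Big\langle\int_0^1\big(E+(ub+sw)\times B_1\big)\cdot\varrho\;ds\Big\rangle+O(\eps)\,,
\ee
where $E$ and $B_1$ are evaluated at $(t,r+s\eps\varrho)$.
\end{prop}

The proof is given in section \ref{sec:proof4}. The first term is a known guiding-center correction \cite{CB,PC}, and the second is the gauge-free FLR Hamiltonian of the type derived formally in \cite{BB}. For $A_1=0$ the second term replaces $\phi$ in \eqref{gc} by the ring average $\gavg{\phi(t,r+\eps\varrho)}$. At long wavelengths it reduces to $\mu\,B_1\cdot b+O(\eps)$, in agreement with \cite[Section 4]{P}.

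\section{Proofs} \label{sec:proofs}

\subsection{Calculus in the classes $S^m$} \label{sec:calc}

We call $\Psi$ a \emph{near-identity map} if $\Psi(z)=(t,r+\eps^2a,q+\eps a')$ with $a,a'\in S^N$. In the variables $(r/\eps,q)$ such a map is $O(\eps)$-close to the identity in $C^1$ on each time slice. By the contraction principle it is a diffeomorphism on a neighborhood of $M$, and its image contains $\{|q|\le v_*+3-C\eps\}$.

In the analytic case $|f|_\sigma$ denotes the supremum on $\cD_\sigma$. These sets are invariant. The complex-time flow of any field \eqref{YZ}, started in $\cD_{\sigma-\ell}$, stays in $\cD_\sigma$ for times of modulus less than $\ell/C$. Cauchy's inequality therefore gives, for any tangent vector $X$ at a point of $\cD_{\sigma-\ell}$,
\be \label{Cauchy}
 |Xf|\le C\ell^{-1}\|X\|\,|f|_\sigma\,.
\ee

The statements of the next lemma hold uniformly for bounded families. They can therefore be integrated over parameters such as $s$ and $\alpha$.

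\begin{lemma} \label{lem:calc}
Let $0\le m\le N$.
\begin{enumerate}[(a)]
\item $S^m$ is an algebra and $Z_jS^m\subset S^m$. For $m\ge1$, $Y_iS^m\subset S^{m-1}$ and $\eps S^{m-1}\subset S^m$. The functions $b$ and $\Omega^{\pm1}$ and their first derivatives belong to $S^N$. The commutators $[Y_i,Z_j]$ are vertical with coefficients in $S^N$.
\item Let $\Psi(z)=(t,r+\eps a,q+a')$ with $a,a'\in S^N$, and suppose $|q+a'|\le|q|+C\eps$ at real points. Then $f\circ\Psi\in S^m$ for $f\in S^m$, and $\Psi$ increases lengths by at most a constant factor. This applies in particular to $R_\alpha$ and to near-identity maps.
\item Let $G_s$, $0\le s\le1$, be vertical fields with coefficients in $\eps S^N$. Then their flow $\psi_s$ consists of near-identity maps.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y_0=U$ and $y_1=b$.

(a) The algebra property and the claims on $b$ and $\Omega$ follow from the Leibniz and chain rules. The mapping properties of $Y_i$ and $Z_j$ hold by definition, or by \eqref{Cauchy} if $N=\an$. Each $\eps Y_i$ is a combination of $Z_0,\dots,Z_3$ with weights in $S^N$. Substituting this for one factor $Y_i$ in a word proves $\eps S^{m-1}\subset S^m$. Finally $[Y_i,\eps\pa]=-(\pa y_i)\cdot\eps\nabla$ for any partial derivative $\pa$ in $(t,r)$, and $Y_i$ commutes with $\nabla_q$.

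(b) The chain rule gives
\be \label{chain}
 Z_j(f\circ\Psi)=\sum_{l=0}^6c_{jl}\,(Z_lf)\circ\Psi\,,\qquad
 Y_i(f\circ\Psi)=(Y_if)\circ\Psi+\sum_{l=1}^6c'_{il}\,(Z_lf)\circ\Psi\,,
\ee
with $c_{jl}\in S^N$ and
$$
 (c'_{il})_l=\Big(Y_ia-\int_0^1a\cdot(\nabla y_i)(t,r+s\eps a)\,ds\,,\;Y_ia'\Big)\,.
$$
All these functions are bounded, which proves the claim on lengths. If $N=\an$, it follows that $\Psi(\cD_\sigma)\subset\cD_{C\sigma+C\eps}$, and we are done.

For finite $N$ we use induction on $m$ and, for fixed $m$, on the length of the word. Apply \eqref{chain} to the innermost factor of the word. If this factor is some $Z_j$, the Leibniz rule reduces the bound to shorter words. If it is some $Y_i$, then $m\ge1$ and the rest of the word has at most $m-1$ factors $Y$. The induction hypothesis, applied to the maps $(t,r+s\eps a,q)$, gives $c'_{il}\in S^{m-1}$. Applied to $\Psi$, it shows that the right-hand side of \eqref{chain} lies in $S^{m-1}$.

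(c) It suffices to show that $f\circ\psi_s\in S^N$ for $f\in S^N$, because the displacement of $(r/\eps,q)$ is the integral of the coefficients of $G_s$ along the flow. If $N=\an$, this follows from $\psi_s(\cD_{\sigma-C\eps})\subset\cD_\sigma$.

For finite $N$ fix $s_0$. The function $f_s=f\circ\psi_{s_0}\circ\psi_s^{-1}$ solves $(\pa_s+G_s)f_s=0$ with $f_{s_0}=f$. Let $\mathcal W$ be the set of words of length at most $n$ with at most $N$ factors $Y$. By (a), for $W\in\mathcal W$ the commutator $[W,G_s]$ is a combination of words in $\mathcal W$ with bounded weights. Gronwall's lemma for $\sum_{W\in\mathcal W}|Wf_s|$ along the trajectories of $G_s$ then bounds each $Wf_0$. Since $f_0=f\circ\psi_{s_0}$, the claim follows.
\end{proof}

\subsection{The preliminary transformation}

We use $p=v-U(t,x)$ as the particle velocity and also write $\theta=dx-U\,dt$ in particle coordinates. Then \eqref{PC} and \eqref{gc} give
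\begin{align}
 \omega&=d\Big(p\cdot\theta-\frac{|p|^2}2dt\Big)+\frac{\cF_0}\eps+\cF_1\,,\notag\\
 \omega[0]&=d\Big(u\,b\cdot\theta+\eps\lambda-\frac{|q|^2}2dt\Big)+\frac{\cF_0}\eps+\cF_1\,.\label{omega0}
\end{align}
Here $\cF_0=d(A_0\cdot dx-\phi_0\,dt)$ and $\cF_1=d\big((A_1+U)\cdot dx-(\phi+|U|^2/2)\,dt\big)$ are closed two-forms on space-time. One has
$$
 \cF_0(X,X')=B_0\cdot\big(\theta(X)\times\theta(X')\big)\,.
$$
The components of $\cF_1$ are $B_1+\nabla\times U$ and $E-\pa_tU-\nabla|U|^2/2$, which lie in $S^N$. From here on only these two-forms are used, so the construction is independent of the potentials.

We call a one-form $\eta$ \emph{small} if $\eta(Z_j)\in\eps^2S^N$ for $j=0,\dots,6$. This means that its components along $dt$ and $dr$ lie in $\eps S^N$ and those along $dq$ lie in $\eps^2S^N$.

\begin{lemma} \label{lem:prelim}
Let $\Pi$ be the map $x=r+\eps\varrho$, $p=q$. Then $\Pi^*\omega=\omega[0]+d\eta$ with $\eta$ small.
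\end{lemma}

\begin{proof}
Let $x_s=r+s\eps\varrho$ and $\Pi_s(z)=(t,x_s)$. For a closed two-form $\cF$ on space-time, the homotopy formula reads
\be \label{homotopy}
 \Pi_1^*\cF-\Pi_0^*\cF=d\int_0^1\cF_{(t,x_s)}\big(\eps\varrho,\,D\Pi_s\,\cdot\,\big)\,ds\,.
\ee
By Taylor's formula and Lemma \ref{lem:calc}(b),
$$
 B_0(t,x_s)=B_0+\eps\beta_s\,,\qquad U(t,x_s)=U+\eps\nu_s\,,\qquad\beta_s,\nu_s\in S^N\,.
$$
Thus $\theta_s:=\Pi_s^*\theta=\theta+s\eps\,d\varrho-\eps\nu_s\,dt$. Since $B_0\times\varrho=-w$, the integrand in \eqref{homotopy} for $\cF=\cF_0/\eps$ is $(-w+\eps\beta_s\times\varrho)\cdot\theta_s$. Also $\Pi^*(p\cdot\theta)=q\cdot\theta_1$. Now
$$
 q\cdot(\theta+\eps\,d\varrho)-\int_0^1w\cdot(\theta+s\eps\,d\varrho)\,ds
 =u\,b\cdot\theta+\eps\Big(ub+\frac w2\Big)\cdot d\varrho
 =u\,b\cdot\theta+\eps\lambda-\eps u\,\varrho\cdot db\,,
$$
because $b\cdot\varrho=0$ and $w\cdot d\varrho=2\lambda$. Comparing with \eqref{omega0} proves the identity, with
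\be \label{eta}
 \frac\eta\eps=-u\,\varrho\cdot db-q\cdot\nu_1\,dt+\int_0^1\Big(w\cdot\nu_s\,dt+(\beta_s\times\varrho)\cdot\theta_s+\cF_{1,(t,x_s)}(\varrho,D\Pi_s\,\cdot\,)\Big)ds\,.
\ee
All components of the right-hand side lie in $S^N$, and $dq$ occurs only through $\eps\,d\varrho$. Hence $\eta$ is small.
\end{proof}

\begin{lemma} \label{lem:structure}
Let $\eta$ be small and $\omega'=\omega[0]+d\eta$.
\begin{enumerate}[(a)]
\item The matrix $\big(\eps^{-1}\omega'(Z_i,Z_j)\big)_{1\le i,j\le6}$ and its inverse have entries in $S^N$.
\item The characteristic field of $\omega'$ differs from
$$
 X^0=\frac\Omega\eps\,\xi+Y_0+uY_1
$$
by a vertical field with coefficients in $S^N$.
\item $X[h]=X[0]+J(h)$, where $J(h)$ is the vertical field defined by $\omega[0](J(h),Z)=-\eps Zh$ for all vertical $Z$. Its coefficients are $\sum_{j=1}^6P_{ij}Z_jh$, with $P_{ij}\in S^N$ independent of $h$.
\end{enumerate}
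\end{lemma}

\begin{proof}
The $Z_j$ commute, so $d\eta(Z_i,Z_j)\in\eps^2S^N$ for $0\le i,j\le6$. In the basis $dt,dr,dq$ the forms $d\lambda$ and $d(b\cdot\theta)$ involve only first derivatives of $B_0$ and $U$, so their components lie in $S^N$.

(a) Take vertical vectors $(0,\eps y,\kappa)$ and $(0,\eps y',\kappa')$. By \eqref{omega0}, up to a bilinear form with entries in $\eps S^N$, the value of $\omega'/\eps$ on them is
$$
 B_0\cdot(y\times y')+(b\cdot\kappa)(b\cdot y')-(b\cdot\kappa')(b\cdot y)-\frac{b\cdot(\kappa\times\kappa')}\Omega\,.
$$
In an orthonormal basis containing $b$, this form splits into three $2\times2$ blocks with off-diagonal entries $\pm\Omega$, $\pm1$ and $\pm\Omega^{-1}$. Its determinant is $1$. The full determinant therefore lies in $1+\eps S^N$, and Cramer's rule gives the claim.

(b) By (a) it suffices to show that $\omega'(X^0,Z)\in\eps S^N$ for $Z\in\{Z_1,\dots,Z_6\}$. The field $\eps X^0$ is a combination of $Z_0,\dots,Z_6$ with weights in $S^N$, so $d\eta(X^0,Z)\in\eps S^N$. Since $\theta(X^0)=ub$, we have $\iota_{X^0}\cF_0=0$. The space-time components of $X^0$ lie in $S^N$ and those of $Z$ are $O(\eps)$. Hence $\cF_1$ and $u\,d(b\cdot\theta)$ contribute terms in $\eps S^N$.

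Three terms of \eqref{omega0} remain. We use $\xi u=0$, $\iota_\xi d\lambda=-d\mu$ and $Z\Omega\in\eps S^N$. Modulo $\eps S^N$,
\begin{align*}
 \big(du\wedge b\cdot\theta\big)(X^0,Z)&\equiv-Z(u^2/2)\,,\\
 \eps\,d\lambda(X^0,Z)&\equiv-\Omega\,Z\mu\equiv-Z(|w|^2/2)\,,\\
 -\big(d(|q|^2/2)\wedge dt\big)(X^0,Z)&=Z(|q|^2/2)\,.
\end{align*}
The right-hand sides add up to zero.

(c) The forms $\omega[h]=\omega[0]-\eps\,dh\wedge dt$ and $\omega[0]$ agree on vertical vectors. For vertical $J$ and $Z$ we have $\omega[h](X[0]+J,Z)=\omega[0](J,Z)+\eps Zh$. Now apply (a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}} \label{sec:proof1}

Every further change of coordinates comes from the following time-dependent version of Moser's argument \cite{Moser}.

\begin{lemma} \label{lem:Moser}
Let $\omega_s=\omega_0+s\,d\eta$, $0\le s\le1$, be closed two-forms that are non-degenerate on vertical vectors, with characteristic fields $X_s$. Define the vertical field $G_s$ by $\omega_s(G_s,Z)=-\eta(Z)$ for all vertical $Z$, and let $\psi_s$ be its flow. Wherever the flow exists,
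\be \label{Moser}
 \psi_1^*\omega_1=\omega_0+d\Big(\int_0^1\eta(X_s)\circ\psi_s\,ds\Big)\wedge dt\,.
\ee
\end{lemma}

\begin{proof}
The form $\iota_{G_s}\omega_s+\eta$ vanishes on vertical vectors and takes the value $\eta(X_s)$ on $X_s$. So it equals $\eta(X_s)\,dt$. By Cartan's formula, $\frac d{ds}\psi_s^*\omega_s=\psi_s^*\,d\big(\eta(X_s)\,dt\big)$. Integrate in $s$ and use that $\psi_s$ preserves $t$.
\end{proof}

\noindent{\bf Step 1: the symplectic part.}
Apply Lemma \ref{lem:Moser} with $\omega_0=\omega[0]$ and with $\eta$ from Lemma \ref{lem:prelim}. By Lemma \ref{lem:structure}(a), $G_s$ has coefficients in $\eps S^N$, so the $\psi_s$ are near-identity maps. By Lemma \ref{lem:structure}(b), $\eps X_s$ is a combination of $Z_0,\dots,Z_6$ with weights in $S^N$, so $\eta(X_s)\in\eps S^N$. Therefore
\be \label{g0}
 (\Pi\circ\psi_1)^*\omega=\omega[g_0]\,,\qquad g_0=-\frac1\eps\int_0^1\eta(X_s)\circ\psi_s\,ds\in S^N\,.
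\ee

\medskip\noindent{\bf Step 2: one averaging step.}
Suppose that the two-form has been brought to $\omega[h_n+g_n]$ with $h_n$ invariant, starting from $h_0=0$. Put
$$
 h_{n+1}=h_n+\gavg{g_n}\,,\qquad \tilde g_n=g_n-\gavg{g_n}\,,\qquad
 \chi_n=\frac1{2\pi\Omega}\int_0^{2\pi}(\alpha-\pi)\,g_n\circ R_\alpha\,d\alpha\,.
$$
An integration by parts gives $\Omega\,\xi\chi_n=\tilde g_n$. Apply Lemma \ref{lem:Moser} with
$$
 \omega_0=\omega[h_{n+1}]\,,\qquad \eta=-\eps\tilde g_n\,dt+\eps^2d\chi_n\,.
$$
Then $\omega_s=\omega[h_{n+1}+s\tilde g_n]$ and $G_s=\eps J(\chi_n)$. Write $X_s=(\Omega/\eps)\,\xi+V_s$. The terms of order $\eps$ in $\eta(X_s)$ cancel, and $\eta(X_s)=\eps^2V_s\chi_n$. Hence
\be \label{recursion}
 \psi_1^*\,\omega[h_n+g_n]=\omega[h_{n+1}+g_{n+1}]\,,\qquad g_{n+1}=-\eps\int_0^1(V_s\chi_n)\circ\psi_s\,ds\,.
\ee

\medskip\noindent{\bf Step 3: finite $N$.}
We claim that $h_n\in S^N$ and $g_n\in\eps^nS^{N-n}$ for $0\le n\le N$. Assume this for some $n<N$. By Lemma \ref{lem:calc}, the functions $\gavg{g_n}$, $\tilde g_n$ and $\chi_n$ lie in $\eps^nS^{N-n}\subset S^N$. So $h_{n+1}\in S^N$, the field $G_s$ has coefficients in $\eps S^N$, and the $\psi_s$ are near-identity maps. By Lemma \ref{lem:structure}, $V_s-Y_0-uY_1$ is vertical with coefficients in $S^N$. Therefore $V_s\chi_n\in\eps^nS^{N-n-1}$, and \eqref{recursion} proves the claim for $n+1$. We set $h=h_N$ and $g=g_N\in\eps^NS^0$.

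\medskip\noindent{\bf Step 4: $N=\an$.}
One step as above gives $h_1\in S^\an$ and $g_1\in\eps S^\an$. Fix $\sigma_1>0$ such that $h_1$, $g_1/\eps$, $P_{ij}$, $\Omega^{-1}$ and the norm of $V^1:=X[h_1]-(\Omega/\eps)\,\xi$ are uniformly bounded on $\cD_{\sigma_1}$. For a constant $K\ge1$ to be chosen, put
$$
 \ell=K\eps\,,\qquad \sigma_n=\sigma_1-2(n-1)\ell\,.
$$
Let $n_*$ be the largest index with $\sigma_{n_*}\ge\sigma_1/2$, so that $n_*\ge\sigma_1/(4K\eps)$. We show that
\be \label{geom}
 |g_n|_{\sigma_n}\le C_1\,\eps\,2^{-n}\qquad(1\le n\le n_*)\,,
\ee
where $C_1$ is fixed by the case $n=1$. In what follows $C$ does not depend on $n$, $K$ or $\eps$.

Assume \eqref{geom} up to some $n<n_*$. Since $\cD_{\sigma_n}$ is invariant, $|\chi_n|_{\sigma_n}\le C|g_n|_{\sigma_n}$. By Lemma \ref{lem:structure}(c),
$$
 V_s=V^1+J\Big(\sum_{j=1}^n\gavg{g_j}+s\tilde g_n\Big)\,,
$$
and the argument of $J$ is bounded by $C\eps$ on $\cD_{\sigma_n}$. On $\cD_{\sigma_n-\ell}$, estimate \eqref{Cauchy} therefore gives
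$$
 \|V_s\|\le C+C\eps/\ell\le C\,,\qquad |V_s\chi_n|\le C\ell^{-1}|g_n|_{\sigma_n}\,.
$$
It also bounds the coefficients of $G_s$ on that set by $C\eps\ell^{-1}|g_n|_{\sigma_n}\le C\eps2^{-n}/K$. For large $K$ we thus have $\|G_s\|<\ell$, and $\psi_s$ maps $\cD_{\sigma_{n+1}}$ into $\cD_{\sigma_n-\ell}$. Now \eqref{recursion} yields
$$
 |g_{n+1}|_{\sigma_{n+1}}\le\frac CK\,|g_n|_{\sigma_n}\le\frac12\,|g_n|_{\sigma_n}
$$
if $K$ is large enough. This proves \eqref{geom}.

We set $h=h_{n_*}$ and $g=g_{n_*}$. By \eqref{geom}, $h\in S^\an$ and $g\in e^{-c/\eps}S^\an$ with $c=\sigma_1\log2/(4K)$. The $n$-th map displaces $(r/\eps,q)$ by at most $C\eps2^{-n}$. So the composition of all these maps is holomorphic on $\cD_{\sigma_1/2}$ and is a near-identity map.

\medskip\noindent{\bf Step 5: conclusion.}
Let $\Psi$ be the composition of the near-identity maps from Steps 1--4, and let $\tau=\Pi\circ\Psi$. By Lemma \ref{lem:calc}(b), $\Psi$ is a near-identity map, and Taylor's formula gives \eqref{tau}. For fixed $(t,q)$ the map $r\mapsto\eps\varrho$ is a contraction, so $\Pi$ is a diffeomorphism that preserves $q$. This proves the claims on $\tau$ and its image. We have shown that $\tau^*\omega=\omega[h+g]$. Hence $\tau^*\gamma-\gamma_\gc+\eps(h+g)\,dt$ is closed on a convex neighborhood of $M$, and therefore exact. \qed

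\subsection{Proof of Theorem \ref{thm:error}} \label{sec:proof2}

In the coordinates $(r/\eps,q)$ and $(x/\eps,p)$, the differential of $\tau$ on a time slice and its inverse are bounded. By \eqref{normalform} and Lemma \ref{lem:structure}(c), the exact dynamics in GY-coordinates is therefore generated by
$$
 X[h]+Q\,,\qquad Q=J(g)+\tau^*(k\cdot\nabla_v)\,,
$$
where $Q$ is vertical with coefficients $O(\delta)$. By \eqref{Noether}, $d\mu/dt=Q\mu=O(\delta)$. This proves (a).

The characteristics in (b) and (c) stay in the region where $\zeta=1$. They are thus trajectories of $X_\gy+\zeta Q$. This field and $X_\gy$ both have global flows on $M$. It suffices to prove the following claim.

\medskip\noindent\emph{Claim.} Let $z$ and $\bar z$ be trajectories of $X_\gy+\zeta Q$ and of $X_\gy$ with $z(t_0)=\bar z(t_0)$. Then \eqref{est:traj} holds for all $t\in\RR$, with $e(|t-t_0|)$ on the right.

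\medskip
Let $V=X_\gy-(\Omega/\eps)\,\xi$. This field is invariant. By Lemma \ref{lem:structure} it has the form
$$
 V=Y_0+\zeta u\,Y_1+\sum_{j=1}^6c_jZ_j\,,
$$
where $\zeta u$ and the $c_j$ have bounded derivatives along all the fields \eqref{YZ}. Here we use $N\ge1$. The equations \eqref{Maxwell} give $Y_0B_0=B_0\cdot\nabla U-(\nabla\cdot U)B_0$, and hence
\be \label{frozen}
 [Y_0,Y_1]=-\big((b\cdot\nabla U)\cdot b\big)\,Y_1\,.
\ee
Let $\mathcal A=\{Y_1,Z_1,\dots,Z_6\}$. By \eqref{frozen} and Lemma \ref{lem:calc}(a), for $A\in\mathcal A$ the commutator $[V,A]$ is a combination of elements of $\mathcal A$ with bounded weights. If $V\varphi=0$, then $V(A\varphi)=[V,A]\varphi$. So $\sum_{A\in\mathcal A}|A\varphi|$ changes at most at an exponential rate $\Lambda$ along the trajectories of $V$. This sum is equivalent to the dual norm of $d\varphi$ on a time slice. The flow $\Phi_{t,s}$ of $V$ from time $s$ to time $t$ therefore satisfies
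\be \label{Lip}
 \|D\Phi_{t,s}\|\le Ce^{\Lambda|t-s|}\,.
\ee

Next we remove the gyration from each trajectory. Put
$$
 \alpha_1(t)=\frac1\eps\int_{t_0}^t\Omega(z(s))\,ds\,,\qquad z_1(t)=R_{-\alpha_1(t)}z(t)\,,
$$
and define $\alpha_2$ and $z_2$ in the same way from $\bar z$. Since $V$ and $\xi$ are invariant, $z_2$ is a trajectory of $V$, and
$$
 \frac{dz_1}{dt}=V(z_1)+Q_1\,,\qquad Q_1=DR_{-\alpha_1}(\zeta Q)\,,\qquad\|Q_1\|\le C\delta\,.
$$
The curve $s\mapsto\Phi_{t,s}(z_1(s))$ lies in the time slice $t$ and joins $z_2(t)$ to $z_1(t)$. Its velocity is $D\Phi_{t,s}Q_1(s)$. By \eqref{Lip},
$$
 \dist\big(z_1(t),z_2(t)\big)\le C\delta\,\big(e^{\Lambda|t-t_0|}-1\big)\,.
$$
The gyrations are isometries, so the left-hand side equals $\dist(z,R_\alpha\bar z)$ with $\alpha=\alpha_1-\alpha_2$. The function $\Omega$ is invariant and Lipschitz for $\dist$, so
$$
 \eps|\alpha(t)|\le C\,\Big|\int_{t_0}^t\dist(z_1,z_2)\,ds\Big|\le C\delta\,\big(e^{\Lambda|t-t_0|}-1\big)\,.
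$$
This proves the claim, and (b).

For (c), note that $f\circ\tau$ is the function obtained by transporting $F_0$ with $X_\gy+\zeta Q$, because $\zeta=1$ along the trajectories that start in its support. Fix a point of $M$ at time $t$. Let $z_0$ and $\bar z_0$ be its positions at time $0$ under the two flows. At that point $f\circ\tau=F_0(z_0)$, $F=F_0(\bar z_0)$ and $\gavg F=\gavg{F_0}(\bar z_0)$. With $\alpha$ from the claim,
\begin{align*}
 |F_0(z_0)-F_0(\bar z_0)|&\le[F_0]\,\dist(z_0,R_\alpha\bar z_0)+|\alpha|\,\|\xi F_0\|_\infty\,,\\
 |F_0(z_0)-\gavg{F_0}(\bar z_0)|&\le\|F_0-\gavg{F_0}\|_\infty+[\gavg{F_0}]\,\dist(z_0,R_\alpha\bar z_0)\,.
\end{align*}
These inequalities give \eqref{est:full} and \eqref{est:avg}. \qed

\subsection{Proof of Corollary \ref{cor}}

Convolution preserves \eqref{Maxwell} when $U=0$, and $|B_0^\eps|\ge c/2$ for small $\eps$. For $\varphi\in W^{N,\infty}$ and every multi-index $\beta$,
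\be \label{moll}
 \|\pa^\beta\varphi^\eps\|_\infty\le C_\beta\,\eps^{-(|\beta|-N)_+}\,.
\ee
This applies to $\varphi=B_0,\nabla B_0,B_1,E$. By the chain rule, the direction $b$ of $B_0^\eps$ obeys the same bounds.

Consider a word with $n$ factors from $Z_0,\dots,Z_3$ and $j\le N$ factors $Y$. Applied to $\varphi^\eps$, it gives $\eps^n$ times a sum of products of derivatives of $b$ and $\varphi^\eps$, of total order $n+j$. Since $\sum_i(n_i-N)_+\le(\sum_in_i-N)_+$, each product is $O(\eps^{-(n+j-N)_+})=O(\eps^{-n})$. So $\varphi^\eps\in S^N$, and Assumption \ref{ass} holds.

The original force differs from the smoothed one by
$$
 k=\eps^{-1}v\times(B_0-B_0^\eps)+v\times(B_1-B_1^\eps)+E-E^\eps\,.
$$
This is locally Lipschitz. By Taylor's formula and the vanishing moments, it is $O(\eps^N)$ for bounded $v$. Hence Theorem \ref{thm:error} applies.

In the same way, smoothing the potentials changes $\gamma$ by $O(\eps^{N+1})$. The Euclidean differential of $\tau$ is bounded and $\eps g=O(\eps^{N+1})$, so the last statement follows from \eqref{normalform}. \qed

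\subsection{Proof of Theorem \ref{thm:sharp}} \label{sec:proof3}

(a) Let $E_3=0$ and $E_1+iE_2=\sum_{j\ge1}a_je^{-ijt}$, with $a_j\ge0$ and $\sum_ja_j\le1/(2\pi)$. Take $\eps=1/j$ with $a_j>0$, and consider the particle that is at rest at $t=0$. Then $v_3=0$, and $\mathsf v=v_1+iv_2$ satisfies
$$
 \frac d{dt}\big(e^{ijt}\mathsf v\big)=e^{ijt}(E_1+iE_2)\,,\qquad\text{so}\qquad\mathsf v(2\pi n)=2\pi na_j\,.
$$
Within one period $|\mathsf v|$ changes by at most $1$. Let $n$ be the least integer with $2\pi na_j\ge1$. Then $n\le1/(\pi a_j)$ and $|v|\le2$ on $[0,2\pi n]$. On this interval $\mu_0$ increases by at least $1/2$, so $I$ increases by at least $1/4$. During one of the $n$ periods it therefore increases by at least $\pi a_j/4$.

For the analytic example take $a_j=e^{-j}/(2\pi)$. For the $C^N$ example choose an infinite set $\mathcal J$ of positive integers with $\sum_{j\in\mathcal J}\vartheta(1/j)\le1/8$. Put $a_j=(4/\pi)\,\vartheta(1/j)\,j^{-N}$ for $j\in\mathcal J$ and $a_j=0$ otherwise. Then $\sum_jj^Na_j\le1/(2\pi)$, so $E\in C^N$.

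(b) Write $B_0=e_3+a\,\mathsf n(x_3)$ and consider the resonant velocity field $v^\circ(x)=e_3+\mathsf n\times e_3$. It satisfies
$$
 |v^\circ|=\sqrt2\,,\qquad\nabla\cdot v^\circ=0\,,\qquad(v^\circ\cdot\nabla)v^\circ=\frac{v^\circ\times e_3}\eps\,,\qquad v^\circ\times\mathsf n=e_3-\mathsf n\times e_3\,.
$$
Let $I^\circ(t,x)=I(t,x,v^\circ(x))$. At the point $(t,x,v^\circ(x))$ these identities give
$$
 \frac{dI}{dt}=\pa_tI^\circ+\nabla\cdot(I^\circ v^\circ)+\frac a\eps\,(e_3-\mathsf n\times e_3)\cdot\nabla_vI\,.
$$
There $\nabla_v\mu_0=\mathsf n\times e_3$, so the last term is at most $(a/\eps)(-1+\sqrt2/4)\le-a/(2\eps)$. Since $I^\circ$ is bounded, the average of the first two terms over the cube $[-L,L]^4$ tends to zero as $L\to\infty$. Hence $\inf dI/dt\le-a/(2\eps)$. \qed

\subsection{Proof of Proposition \ref{prop:h}} \label{sec:proof4}

The construction gives $h=\gavg{g_0}+O(\eps)$. In \eqref{g0}, the field $X_s-X^0$ has bounded coefficients, $\eta$ is small and $\psi_s$ is a near-identity map. So $g_0=-\eta(X^0)/\eps+O(\eps)$.

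We evaluate \eqref{eta} with $\nu_s=0$ and $\beta_s=s\,\varrho\cdot\nabla B_0+O(\eps)$. Since $\Omega\,\xi\varrho=w$, we have $X^0x_s=ub+sw+O(\eps)$. The term with $\cF_1$ gives the integral in \eqref{h1}. Up to $O(\eps)$, the other terms of $\eta(X^0)/\eps$ are
$$
 -u^2\,\varrho\cdot(b\cdot\nabla b)+\big((\varrho\cdot\nabla B_0)\times\varrho\big)\cdot\Big(\frac u2\,b+\frac w3\Big)\,.
$$
The parts that are odd in $w$ have zero average. Because $\varrho\times b=w/\Omega$, the even part equals $\frac u2\,(\varrho\cdot\nabla b)\cdot w$. Its average is $-\frac12\,u\mu\;b\cdot(\nabla\times b)$. \qed

\section{Conclusion} \label{sec:concl}

For external fields in the gyrokinetic ordering, variational averaging is valid to all orders at finite Larmor radius and in general geometry. Its accuracy is set by the regularity of the fields along the flow and the field lines. The rate is $\eps^N$ for $N$ such derivatives and exponential for analytic fields, and cyclotron resonance prevents any improvement.

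Two questions remain open. First, the fields are prescribed here, and the self-consistent problem in general geometry would need additional estimates. Second, Theorem \ref{thm:sharp} concerns only the rate $\delta$. We have not shown that the factor $\eps^{-1}$ for ill-prepared data in \eqref{est:full}, or the growth factor $e^{\Lambda t}$, is optimal.

\end{document}
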